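\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cI}{\mathcal I}
\newcommand{\DD}{\mathbb D}

\title{A closed-form differential operator for tree-level\\ and one-loop scattering equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the Cachazo-He-Yuan integral of any Laurent polynomial in the differences of the punctures, for any number of particles and poles of any order. The integral is a sum over cubic graphs, and each graph contributes one explicit derivative evaluated at a point. No system of equations has to be solved. At one loop, the sum over regular solutions equals the sum over graphs without tadpoles or external bubbles, up to a scaleless remainder. The remainder vanishes under a power-counting condition, which holds in maximally supersymmetric Yang-Mills theory and gravity at all multiplicities. We also prove the conjecture of Chen, Cheung, Wang and Xu on residues of inhomogeneous polynomials.
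\end{abstract}

\section{Introduction}

The Cachazo-He-Yuan (CHY) form writes a scattering amplitude as a sum of residues over the solutions of the scattering equations~\cite{CHY}. Ambitwistor strings extend it to one loop~\cite{GMMT1,GMMT2}. The solutions are algebraic functions of the kinematics while the sum is rational, and much work has gone into finding the sum directly.

Methods from algebraic geometry start from the polynomial form of the equations~\cite{DG}. They include companion matrices~\cite{HRFH}, Bezoutian matrices~\cite{SZ} and polynomial reduction~\cite{BSZ,Zl}. Chen, Cheung, Wang and Xu~\cite{CCWX} represent the residue by a differential operator whose coefficients are found from a linear system. Their method rests on two conjectures, and they apply it to the four-point one-loop super Yang-Mills (SYM) integrand. The linear system was solved at all multiplicities for a class of ``prepared'' integrands in~\cite{CCWX2}. Other tree-level integrands are brought to that class by reduction matrices, which come from further linear systems~\cite{CW}.

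A second line of work expresses the answer through cubic graphs. The integration rules of~\cite{rules,looprules} do this when all poles are simple. Rules for a few configurations of higher poles were conjectured in~\cite{HFLZ}. Those for one double pole, one triple pole and a duplex-double pole were derived in~\cite{ZRF}. A general integrand has to be reduced iteratively to simple poles with the cross-ratio identities~\cite{CFGH}.

In intersection theory, pairings of logarithmic forms are sums over the corners of moduli space, and general pairings can be computed recursively~\cite{Mat,Miz}. A sum over corners for general twisted forms was proposed in~\cite{Ches}, with coordinates chosen separately at each corner. Section~\ref{sec:warm} shows that the CHY analogue of such a sum depends on those coordinates once higher poles are present.

At one loop some solutions become singular. They were counted in~\cite{HY}, and their decoupling in supersymmetric theories was studied in~\cite{GMMT2}. They were shown to give scaleless terms for scalars and gluons in~\cite{CHY2}, as expected from the Q-cut representation~\cite{Qcut}. Supersymmetric integrands can be evaluated at all multiplicities after a reduction to Parke-Taylor factors~\cite{HSZ}.

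In this paper we construct an explicit operator that needs neither a linear system nor a reduction. Theorem~\ref{thm:main} is a single rule on cubic graphs for every configuration of poles and every numerator. To our knowledge no such rule was available. Theorem~\ref{thm:loop} extends it to on-shell one-loop kinematics with an arbitrary integrand. Appendix~\ref{app} settles the two conjectures of~\cite{CCWX}, the first of which follows from classical results.

\section{A differential operator for each cubic graph}

Send one of $n+2$ punctures to infinity and label the others by $P=\{0,1,\dots,n\}$, with $n\ge2$. Let $s_{ij}=s_{ji}$ be complex numbers with $\sum_{i<j}s_{ij}=0$. The scattering equations are
\begin{equation}
f_i=\sum_{j\in P\setminus\{i\}}\frac{s_{ij}}{\sigma_{ij}}=0,\qquad \sigma_{ij}=\sigma_i-\sigma_j .
\end{equation}
An \emph{integrand} $\cI$ is a linear combination of monomials $\prod_{i<j}\sigma_{ij}^{-\beta_{ij}}$ with $\beta_{ij}\in\mathbb Z$ and $\sum\beta_{ij}=2n$. In the gauge $\sigma_0=0$, $\sigma_n=1$, its CHY integral is
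\begin{equation}\label{eq:chy}
\langle\cI\rangle=\sum_p\Res_p\frac{\cI\,d\sigma_1\wedge\dots\wedge d\sigma_{n-1}}{f_1\cdots f_{n-1}} .
\end{equation}
The sum runs over the \emph{regular} solutions, those with distinct punctures. A simple solution contributes $\cI/\det(\partial f_i/\partial\sigma_j)$.

A \emph{channel} is a subset $I\subsetneq P$ with $|I|\ge2$. Put
\begin{equation}
s_I=\sum_{i<j\in I}s_{ij},\qquad \chi_I=\sum_{i<j\in I}\beta_{ij}-2(|I|-1).
\end{equation}
Here $\chi_I$ is the pole index of~\cite{rules}. For a sum of monomials we take its maximum. With $a(I)=\min I$, define
\begin{equation}\label{eq:E}
E_I=\sum_{i\in I}\sigma_{i\,a(I)}\,f_i
=s_I+\sum_{i\in I}\sum_{j\in P\setminus I}s_{ij}\frac{\sigma_{i\,a(I)}}{\sigma_{ij}} .
\end{equation}
The equation $E_I=0$ is one of the cross-ratio identities of~\cite{CFGH}. We shall use $1/E_I$ as a propagator.

A \emph{cubic graph} $T$ is a set of $n-1$ channels, any two of which are nested or disjoint. Write $\hat T=T\cup\{P\}$. Each $J\in\hat T$ is the disjoint union of two children, which are members of $T$ or single points. One child has minimum $a(J)$, and we call the minimum of the other $b(J)$. Denoting the parent of $I\in T$ by $I^+$, set
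\begin{equation}\label{eq:x}
u_J=\sigma_{b(J)}-\sigma_{a(J)},\qquad x_I=\frac{u_I}{u_{I^+}} .
\end{equation}
Every function of the $\sigma_{ij}$ of degree zero is a function of the $x_I$. We define
\begin{equation}\label{eq:D}
\DD_T[\cI]=\left.\left(\prod_{I\in T}\frac1{\chi_I!}\frac{\partial^{\chi_I}}{\partial x_I^{\chi_I}}\right)
\left(\cI\,\prod_{J\in\hat T}u_J^2\,\prod_{I\in T}\frac{x_I^{\chi_I}}{E_I}\right)\right|_{x=0},
\end{equation}
and $\DD_T[\cI]=0$ if $\chi_I<0$ for some $I\in T$.

\begin{theorem}\label{thm:main}
Suppose $s_I\ne0$ for every channel. Then there are finitely many regular solutions, the function differentiated in \eqref{eq:D} is holomorphic at $x=0$, and for every integrand
\begin{equation}\label{eq:main}
\langle\cI\rangle=(-1)^{n-1}\sum_T\DD_T[\cI].
\end{equation}
If $\cI$ is a monomial, then $\DD_T[\cI]\prod_{I\in T}s_I^{\chi_I+1}$ is a polynomial in the $s_{ij}$ with integer coefficients.
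\end{theorem}

Thus each term has only the poles of its own graph. The solutions need not be simple. When all $\chi_I\le0$, no derivative is taken, $E_I$ becomes $s_I$, and we recover the integration rules together with their signs.

\section{Warm-up examples}\label{sec:warm}

We work at five points, so $n=3$. First take $\cI=1/(\sigma_{10}^3\sigma_{20}\sigma_{32}^2)$. The non-negative indices are $\chi_{01}=1$ and $\chi_{012}=\chi_{23}=0$, so two graphs contribute. With $u_P=1$ their coordinates are
\[
\{01,012\}:\ \sigma=(0,xy,y,1),\qquad \{01,23\}:\ \sigma=(0,x,1,1+y).
\]
In both we may set $y=0$ at once, and then $\cI\prod u_J^2=1/x$. The function $E_{01}$ becomes $s_{01}-s_{12}x/(1-x)$ in the first graph and $s_{01}-(s_{12}+s_{13})x/(1-x)$ in the second. One derivative gives
\begin{equation}\label{eq:ex1}
\langle\cI\rangle=\frac{s_{12}}{s_{01}^2s_{012}}+\frac{s_{12}+s_{13}}{s_{01}^2s_{23}},
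\end{equation}
which is eq.~(3.14) of~\cite{ZRF} after relabelling.

This example shows that the choice \eqref{eq:x} matters. We will see that $E_I=x_I\,\partial W/\partial x_I$, where $W=\sum_{i<j}s_{ij}\log\sigma_{ij}$. In the second graph, replace $y$ by the cross-ratio $\sigma_{32}/\sigma_{21}=y/(1-x)$. The measure $d\log x\wedge d\log y$ is unchanged, but $x\partial_xW$ becomes $E_{01}-xE_{23}/(1-x)$. The resulting sum exceeds the correct value \eqref{eq:ex1} by $1/s_{01}^2$.

Next take $\cI=1/(\sigma_{10}^3\sigma_{32}^3)$, which has two double poles. Only $\{01,23\}$ contributes. Modulo $x^2$ and $y^2$,
\[
E_{01}=s_{01}-(s_{12}+s_{13})x+s_{13}xy,\qquad E_{23}=s_{23}+(s_{03}+s_{13})y+s_{13}xy .
\]
Using $\sum s_{ij}=0$ we find
\begin{equation}\label{eq:ex2}
\langle\cI\rangle=\partial_x\partial_y\frac1{E_{01}E_{23}}\bigg|_{x=y=0}=\frac{s_{02}s_{13}-s_{03}s_{12}}{s_{01}^2s_{23}^2}.
\end{equation}
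This can be checked by hand at $(s_{01},s_{02},s_{03},s_{12},s_{13},s_{23})=(-2,4,-4,3,2,-3)$. The solutions are $(\sigma_1,\sigma_2)=(-1,2)$ and $(\frac56,\frac58)$, with residues $\frac6{11}$ and $\frac1{99}$. Their sum is $\frac59$, as \eqref{eq:ex2} requires.

\section{Direct evaluation of the CHY form}

The proof of Theorem~\ref{thm:main} has two steps. We first show that a sum of residues can be moved to the corners of a compactification, provided each boundary divisor carries a suitable vector field along its whole length. We then show that dilating a cluster of punctures about its smallest label gives such a field.

\subsection{Residues at the corners}

Let $X$ be a compact complex manifold of dimension $d$, let $D=\bigcup_\alpha D_\alpha$ be a simple normal crossing divisor, and put $U=X\setminus D$. A \emph{corner} is a point $q$ on $d$ components $D_{\alpha_1},\dots,D_{\alpha_d}$. Choose coordinates there with $D_{\alpha_i}=\{x_i=0\}$. We write $\Res_q$ for the coefficient of $d\log x_1\wedge\dots\wedge d\log x_d$ in the Laurent expansion of a form.

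Let $\omega$ be a holomorphic one-form on $U$ with finite zero set $Z$, and let $\varphi,\psi$ be holomorphic $d$-forms on $U$. In coordinates $z$ near a point of $Z$, write $\omega=\sum\omega_i\,dz_i$.

\begin{lemma}\label{lem:corner}
Suppose that each $D_\alpha$ has a neighbourhood $O_\alpha$, and a holomorphic vector field $\xi_\alpha$ on $O_\alpha\cap U$, with $\omega(\xi_\alpha)=1$. Then
\begin{equation}\label{eq:corner}
\sum_{p\in Z}\Res_p\frac{\psi(\partial_{z_1},\dots,\partial_{z_d})\,\varphi}{\omega_1\cdots\omega_d}
=(-1)^d\sum_q\Res_q\big[\psi(\xi_{\alpha_1},\dots,\xi_{\alpha_d})\,\varphi\big].
\end{equation}
\end{lemma}

This is a form of the global residue theorem, and the Gelfond-Khovanskii formula~\cite{GK} is a toric statement of the same kind. The proof combines the cutoff construction of~\cite{Mat} with the standard homotopy for the Koszul complex, used for instance in~\cite{LLS}.

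\begin{proof}
On smooth forms on $U$ let $Q=\bar\partial+\omega\wedge$, so that $Q^2=0$. Let $\xi$ be a holomorphic vector field with $\omega(\xi)=1$, and let $\rho$ be a smooth function supported in its domain. The contraction $\iota_\xi$ anticommutes with $\bar\partial$, and therefore
\[
R[\rho,\xi]:=1-\rho-\bar\partial\rho\wedge\iota_\xi=1-\{Q,\rho\,\iota_\xi\}.
\]
These operators commute with $Q$ and with one another. We use them to build two compactly supported $Q$-closed forms, one for each side of \eqref{eq:corner}.

Fix a smooth function $\theta$ equal to $1$ on $[0,\varepsilon/2]$ and to $0$ on $[\varepsilon,\infty)$, with $\varepsilon$ small. Suppose that holomorphic functions $F_1,\dots,F_d$ have an isolated common zero, and that $\gamma$ is a $d$-form holomorphic near that point away from $F_1\cdots F_d=0$. Then, integrating near that point,
\begin{equation}\label{eq:fubini}
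\int\gamma\wedge\bar\partial\theta(|F_1|)\wedge\dots\wedge\bar\partial\theta(|F_d|)
=\frac{c_d}{(2\pi i)^d}\oint_{|F_i|=r_i}\gamma ,
\end{equation}
where $c_d=\pm(2\pi i)^d$ depends only on $d$. To see this, replace $\bar\partial$ by the exterior derivative and integrate first over the cycles $|F_i|=r_i$. That integral does not depend on the radii, and each radial integral gives $-1$.

\emph{The boundary.} Choose a Hermitian metric on $\mathcal O(D_\alpha)$ such that the norm $r_\alpha$ of its canonical section is the modulus of the corresponding coordinate near every corner on $D_\alpha$. Put
\[
\Psi=\prod_\alpha R[\theta(r_\alpha),\xi_\alpha]\,\psi .
\]
This form is $Q$-closed, vanishes near $D$ and equals $\psi$ near $Z$. Only its $(0,d)$ part contributes to $\varphi\wedge\Psi$, and that part contains $d$ contractions. For small $\varepsilon$ it is therefore supported near the corners, where it equals
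\[
(-1)^d\,\psi(\xi_{\alpha_1},\dots,\xi_{\alpha_d})\,\bar\partial\theta(|x_1|)\wedge\dots\wedge\bar\partial\theta(|x_d|).
\]
By \eqref{eq:fubini}, $\int\varphi\wedge\Psi$ is $c_d$ times the right side of \eqref{eq:corner}.

\emph{The zeros.} In a small ball around $p\in Z$ put
\[
\Psi_p=\prod_{i=1}^dR\big[1-\theta(|\omega_i|),\ \omega_i^{-1}\partial_{z_i}\big]\,\psi .
\]
This form is $Q$-closed and equals $\psi$ near $p$. It is supported where all $|\omega_i|\le\varepsilon$, which is a compact subset of the ball. Its $(0,d)$ part is
\[
\frac{\psi(\partial_{z_1},\dots,\partial_{z_d})}{\omega_1\cdots\omega_d}\,\bar\partial\theta(|\omega_1|)\wedge\dots\wedge\bar\partial\theta(|\omega_d|).
\]
By \eqref{eq:fubini}, $\sum_p\int\varphi\wedge\Psi_p$ is $c_d$ times the left side of \eqref{eq:corner}.

\emph{Comparison.} The form $\Theta=\Psi-\sum_p\Psi_p$ is $Q$-closed and has compact support in $U\setminus Z$. On that set choose a smooth $(1,0)$ vector field $\eta$ with $\omega(\eta)=1$, and let
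\[
K=\{Q,\iota_\eta\}=1+\{\bar\partial,\iota_\eta\}.
\]
The last term raises the antiholomorphic degree, so it is nilpotent. Hence $K$ has an inverse, which commutes with $Q$ and does not enlarge supports. It follows that $\Theta=Q\nu$ with $\nu=\iota_\eta K^{-1}\Theta$ compactly supported. Since $\varphi\wedge\omega=0$, Stokes' theorem gives $\int\varphi\wedge\Theta=\pm\int d(\varphi\wedge\nu)=0$.
\end{proof}

\subsection{Residues on cubic graphs}

Let $U=\mathcal M_{0,n+2}$ be the space of distinct points $\sigma_0,\dots,\sigma_n$ modulo affine maps. Take $X=\overline{\mathcal M}_{0,n+2}$ and $d=n-1$. We use three standard facts~\cite{Kn,DCP}.
\begin{enumerate}
\item $X$ is smooth and projective. Its boundary has simple normal crossings, with one component $D_I$ for each channel.
\item The corners correspond to the cubic graphs. At the corner $T$, the $x_I$ of \eqref{eq:x} are local coordinates, with $D_I=\{x_I=0\}$.
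\item Cross-ratios extend to holomorphic maps $X\to\mathbb{CP}^1$. The cross-ratio $\sigma_{ia}/\sigma_{ij}$ of the punctures $i,a,j,\infty$ vanishes on all of $D_I$ when $i,a\in I$ and $j\notin I$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\sum s_{ij}=0$, the form $\omega=dW=\sum f_i\,d\sigma_i$ descends to $U$. So does the affine-invariant vector field
\[
v_I=\sum_{i\in I}\sigma_{i\,a(I)}\frac{\partial}{\partial\sigma_i},\qquad \omega(v_I)=E_I .
\]
By \eqref{eq:E} and fact 3, $E_I$ is holomorphic near $D_I$ and equals $s_I\neq0$ on $D_I$. Thus $\xi_I=v_I/E_I$ satisfies the hypothesis of Lemma~\ref{lem:corner}. In particular $\omega$ has no zeros near the boundary. Its zero set is then a compact subvariety of the affine variety $U$, so it is finite.

Fix $T$, and let $I\in T$ and $J\in\hat T$. We have $v_Iu_J=u_J$ if $J\subseteq I$, and $v_Iu_J=0$ if $J$ is disjoint from $I$. If $J\supsetneq I$, then $I$ lies in a child of $J$. The minimum of that child is either outside $I$ or equal to $a(I)$, so again $v_Iu_J=0$. Hence
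\begin{equation}\label{eq:v}
v_I=x_I\,\partial/\partial x_I
\end{equation}
in the coordinates of \emph{every} graph containing $I$.

The map $b:\hat T\to\{1,\dots,n\}$ is a bijection: $i=b(J)$ for the smallest $J$ that contains $i$ and a smaller label. Since $a(J)<b(J)$, the change from the $\sigma_{i0}$ to the $u_J$ is triangular with unit diagonal. Contracting the volume form with the Euler vector field therefore gives, in our gauge,
\[
\varphi:=d\sigma_1\wedge\dots\wedge d\sigma_{n-1}=\pm\prod_{J\in\hat T}u_J\bigwedge_{I\in T}d\log x_I .
\]
Apply Lemma~\ref{lem:corner} with $\psi=\cI\varphi$. The sign above occurs twice and cancels. By \eqref{eq:v},
\begin{equation}\label{eq:CT}
\langle\cI\rangle=(-1)^{n-1}\sum_T\ [x^0]\ \frac{\cI\,\prod_{J\in\hat T}u_J^2}{\prod_{I\in T}E_I},
\end{equation}
where $[x^0]$ takes the constant term of the Laurent expansion.

It remains to find the orders of the poles. Let $J$ be the smallest member of $\hat T$ containing $i$ and $j$. By induction on $|J|$, the difference $\sigma_{ij}$ is $\pm u_J$ plus a signed sum of $u_{J'}$ with $J'\subsetneq J$. So $\sigma_{ij}$ is $\pm u_J$ times an integer polynomial in $x$ with constant term $1$. Moreover
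\[
u_J=u_P\prod_{I\in T,\ I\supseteq J}x_I ,
\]
and each $I\in T$ contains $|I|-1$ members of $T$, including itself. For a monomial integrand it follows that $\cI\prod u_J^2$ is $\prod x_I^{-\chi_I}$ times a convergent power series with integer coefficients. The constant term in \eqref{eq:CT} is therefore \eqref{eq:D}, and it vanishes if some $\chi_I<0$. The same holds for sums of monomials.

Finally, $E_I-s_I$ is divisible by $x_I$, and its Taylor coefficients are integer combinations of the $s_{ij}$. In the expansion $1/E_I=\sum_m(s_I-E_I)^m/s_I^{m+1}$ only $m\le\chi_I$ contributes. This proves the last claim.
\end{proof}

\section{Direct evaluation at one loop}

Let $n\ge4$ and $N=\{1,\dots,n\}$. The one-loop equations of~\cite{GMMT1} correspond to
\[
s_{0i}=l_i:=\ell\cdot k_i,\qquad s_{ij}=k_i\cdot k_j\quad(i,j\in N),\qquad k_i^2=0,\quad\sum_ik_i=0 .
\]
The amplitude is $\int d^D\ell\,\langle\cI\rangle/\ell^2$. Joining leg $0$ to the leg at infinity turns $T$ into a one-loop graph. For $S\subset N$ and $k_S=\sum_{i\in S}k_i$, the channel $\{0\}\cup S$ gives the linear denominator $\ell\cdot k_S+k_S^2/2$ of the Q-cut representation.

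Theorem~\ref{thm:main} does not apply directly, because $s_I$ vanishes for the \emph{exceptional} channels $N$ and $N\setminus\{c\}$. Graphs containing these are tadpoles and external bubbles. We call the other graphs \emph{admissible}, and make two assumptions.
\begin{itemize}
\item[(G1)] $s_I\ne0$ for every channel that is not exceptional.
\item[(G2)] No solution of the tree-level equations $\sum_{j\in N\setminus\{i\}}s_{ij}/(y_i-y_j)=0$ with distinct $y_1,\dots,y_n\in\mathbb C$ satisfies $\sum l_iy_i=\sum l_iy_i^2=0$.
\end{itemize}
Condition (G2) holds for generic $l_i$ with $\sum l_i=0$. Indeed, the tree-level solutions form a curve modulo affine maps, and each point of it imposes two independent linear conditions on the $l_i$. The condition excludes the discriminant pole found in~\cite{CHY2}.

\begin{theorem}\label{thm:loop}
Assume (G1) and (G2), and let the coefficients of $\cI$ be polynomial in $\ell$. Then the regular solutions are finite in number, and
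\begin{equation}\label{eq:loop}
\langle\cI\rangle=(-1)^{n-1}\sum_{T\ \mathrm{admissible}}\DD_T[\cI]+\Delta(\ell),
\end{equation}
where $\Delta(\lambda\ell)$ is a Laurent polynomial in $\lambda$. Moreover $\Delta=0$ if
\begin{equation}\label{eq:power}
\chi_N\le-3\qquad\text{and}\qquad\chi_{N\setminus\{c\}}\le-1\quad\text{for all }c\in N .
\end{equation}
\end{theorem}

The remainder is thus a finite sum of terms homogeneous in $\ell$. These are the scaleless terms that the Q-cut prescription discards~\cite{Qcut}. To prove the theorem we deform the kinematics, apply Theorem~\ref{thm:main}, and follow the solutions as the deformation is removed.

We use two properties of residues~\cite[Ch.~5]{GH}. The \emph{transformation law} says that replacing the denominators $f$ by $Mf$, for a holomorphic matrix $M$, is compensated by a factor $\det M$ in the numerator. The \emph{continuity principle} says that, under a small deformation, the sum of the residues near an isolated zero is an integral over a fixed cycle. That sum is therefore holomorphic in the deformation parameters.

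\subsection{Polynomial scattering equations}

The polynomial equations of~\cite{DG} state that
\begin{equation}\label{eq:Phi}
\Phi(z)=\prod_{r\in P}(z-\sigma_r)\sum_{i<j\in P}\frac{s_{ij}}{(z-\sigma_i)(z-\sigma_j)}=\sum_{m=1}^{n-1}h_m\,(z-1)^{n-1-m}
\end{equation}
vanishes identically. Since $\Phi(\sigma_i)=f_i\prod_{r\ne i}\sigma_{ir}$, the matrix taking $(f_1,\dots,f_{n-1})$ to $(h_1,\dots,h_{n-1})$ has determinant $V=\pm\prod_{i<j\in P}\sigma_{ij}$ in our gauge. We may therefore replace $\cI/\prod f_i$ by $V\cI/\prod h_m$ in \eqref{eq:chy}.

Regard the solutions of $\Phi\equiv0$ as points $(\sigma_1:\dots:\sigma_n)\in\mathbb{CP}^{n-1}$. Let $I$ be a maximal set of at least two coincident punctures, located at $\sigma_*$. The sum in \eqref{eq:Phi} has a double pole there with coefficient $s_I$, so $I$ must be exceptional. If $I=N\setminus\{c\}$, the sum equals
\[
\frac{l_c}{z(z-\sigma_c)}-\frac{l_c}{z(z-\sigma_*)},
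\]
which is not zero. Hence the only solution that is not regular is the \emph{spurious pole} $(1:\dots:1)$. The solution set is finite, because it is projective and misses the hyperplane $\sigma_1=0$.

\subsection{Residues at the spurious pole}

Put $w_i=\sigma_i-1$, so that $w_n=0$, and let $\zeta=z-1$. With all indices in $N$, define
\begin{align*}
A(\zeta)&=\sum_il_i\prod_{r\ne i}(\zeta-w_r)=\sum_{m=0}^{n-1}A_m\zeta^{n-1-m},\\
B(\zeta)&=\sum_{i<j}s_{ij}\prod_{r\ne i,j}(\zeta-w_r)=\sum_{m=0}^{n-2}B_m\zeta^{n-2-m}.
\end{align*}
The $A_m$ and $B_m$ are homogeneous of degree $m$ in $w$, and the kinematics gives $A_0=B_0=B_1=0$. From $\Phi=A+(1+\zeta)B$ we get $h_m=A_m+B_m+B_{m-1}$, with $B_{n-1}=0$. We pass, with determinant one, to the generators
\begin{equation}\label{eq:g}
g_m=\sum_{j\ge m}(-1)^{j-m}h_j=B_{m-1}+\sum_{j\ge m}(-1)^{j-m}A_j .
\end{equation}
Their lowest-order terms $L_1,\dots,L_{n-1}$ are $A_1,A_2,B_2,\dots,B_{n-2}$. The degrees $d_m$ of these are $1,2,2,3,\dots,n-2$.

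\begin{lemma}\label{lem:lead}
The only common zero of the $L_m$ is $w=0$.
\end{lemma}

\begin{proof}
Suppose $B\equiv0$. The double-pole argument above, applied to $B$, leaves two cases. Either the $w_i$ are distinct and solve the tree-level equations, or
\begin{equation}\label{eq:cluster}
w_i=w_*\ \ (i\ne c),\qquad w_c=w_*+\delta
\end{equation}
for some $c$, where $\delta=0$ is allowed. Expanding $\sum l_i/(\zeta-w_i)$ at infinity shows that $A_1=A_2=0$ is equivalent to $\sum l_iw_i=\sum l_iw_i^2=0$. This excludes the first case by (G2). In the second it gives $l_c\delta=0$, so $w=0$.
\end{proof}

The spurious pole therefore has multiplicity $\prod d_m=2(n-2)!$, in agreement with~\cite{HY}. When $V\cI$ is holomorphic there, the lemma also shows that Theorem~\ref{thm:conj} computes its residue for every $n$. A general integrand is singular there, and we proceed differently.

By linearity we may take $\cI$ independent of $\ell$. Replace $\ell$ by $\lambda\ell$, which preserves (G1) and (G2) for all but finitely many $\lambda$. Then deform
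\begin{equation}\label{eq:deform}
s_{0i}=\lambda l_i-\tfrac{n-1}2\,\tau,\qquad s_{ij}=k_i\cdot k_j+\tau\quad(i,j\in N).
\end{equation}
The total sum stays zero, and all $s_I\ne0$ for small $\tau\ne0$. In \eqref{eq:g}, $A$ and $B$ become $\lambda A+\tau A'$ and $B+\tau B'$. Here $A'$ and $B'$ are built in the same way from the coefficients of $\tau$ in \eqref{eq:deform}.

\begin{lemma}\label{lem:sing}
The solutions that tend to the spurious pole as $\tau\to0$ contribute
\begin{equation}\label{eq:sing}
\tau^{-2}(\tau/\lambda)^{-\chi_N}\,H(\tau,\tau/\lambda)
\end{equation}
to the deformed integral, where $H$ is holomorphic near $(0,0)$ and independent of $\lambda$.
\end{lemma}

\begin{proof}
For fixed $\lambda$, the deformed $g_m$ is a nonzero multiple of $L_m(w)$ plus terms of order $|w|^{d_m+1}$ and $|\tau||w|^{d_m-1}$. By Lemma~\ref{lem:lead}, $\max_m|L_m(w)|/|w|^{d_m}$ is bounded away from zero. A solution with small $w\neq0$ thus obeys $1\le C(|w|+|\tau|/|w|)$ for a constant $C$. Hence $w=O(\tau)$.

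Set $\mu=\tau/\lambda$ and $w=\mu y$, so that $y$ stays bounded. Then $g_m=\mu^{m-1}(B_{m-1}+\tau C_m)$, where
\[
C_m=B'_{m-1}+\sum_{j\ge m}(-\mu)^{j-m}\big(A_j+\mu A'_j\big)
\]
and all polynomials are now evaluated at $y$. Put $\hat g_m=C_m$ for $m=1,2$, and $\hat g_m=B_{m-1}+\tau C_m$ for $m\ge3$. These are polynomials in $y,\tau,\mu$ with no other dependence on $\lambda$, and
\begin{equation}\label{eq:prodg}
\prod_mg_m=\tau^2\mu^{(n-1)(n-2)/2}\prod_m\hat g_m .
\end{equation}

At $\tau=\mu=0$ the equations $\hat g_m=0$ read
\[
A_1+B'_0=0,\qquad A_2+B'_1=0,\qquad B\equiv0 .
\]
Their highest-order terms are the $L_m$, so they have finitely many solutions. We claim that each solution has distinct $y_i$. Otherwise $y$ has the form \eqref{eq:cluster}, and then
\[
A+B'=\Big[l_c\delta+\tbinom n2\Big](\zeta-y_*)^{n-2}-\tbinom{n-1}2\,\delta\,(\zeta-y_*)^{n-3}.
\]
The first two equations say that the coefficients of $\zeta^{n-2}$ and $\zeta^{n-3}$ vanish. This would require both $l_c\delta=-\binom n2$ and $\delta=0$, which proves the claim.

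Near these solutions, $V\cI$ is $\mu^{n(n-1)/2-2(n-1)-\chi_N}$ times a function $F(y,\mu)$ that is holomorphic at $\mu=0$. With $d^{n-1}w=\mu^{n-1}d^{n-1}y$ and \eqref{eq:prodg} we obtain
\[
\frac{V\cI\,d^{n-1}w}{\prod g_m}=\tau^{-2}\mu^{-\chi_N}\,\frac{F\,d^{n-1}y}{\prod\hat g_m}.
\]
By the continuity principle, the residues of the last fraction sum to a holomorphic function $H(\tau,\mu)$.
\end{proof}

\subsection{Removing the deformation}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
Apply Theorem~\ref{thm:main} to \eqref{eq:deform} and take the coefficient of $\tau^0$ on both sides. Since $\mathbb{CP}^{n-1}$ is compact, every deformed solution tends to a regular solution or to the spurious pole. Those of the first kind contribute a holomorphic function of $\tau$ with value $\langle\cI\rangle$ at $\tau=0$. The admissible graphs are also holomorphic at $\tau=0$. We obtain \eqref{eq:loop} with
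\[
\Delta(\lambda\ell)=[\tau^0]\Big((-1)^{n-1}\sum_{T\ \text{not admissible}}\DD_T[\cI]-\lambda^{\chi_N}\tau^{-2-\chi_N}H(\tau,\tau/\lambda)\Big).
\]
The term containing $H$ involves finitely many Taylor coefficients of $H$, so it is a Laurent polynomial in $\lambda$. It vanishes if $\chi_N\le-3$.

A graph containing $N$ has no channel containing $0$. In a graph containing $N\setminus\{c\}$, such a channel can only be $\{0,c\}$ or $P\setminus\{c\}$. For these, $s_I$ is $\pm\lambda l_c$ plus a constant multiple of $\tau$. By the last claim of Theorem~\ref{thm:main}, the coefficient of $\tau^0$ in each of these graphs is a Laurent polynomial in $\lambda$. Under \eqref{eq:power} each of them has a negative index and vanishes.
\end{proof}

\section{$n$-point one-loop SYM integrand}

The gauge-theory and gravity integrands are, up to overall signs and a cyclic sum in the former,
\[
\cI_{\rm SYM}=\frac{\mathrm{PT}_n\,\mathcal K_n}{\sigma_1\cdots\sigma_n},\qquad
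\cI_{\rm grav}=\frac{\mathcal K_n\tilde{\mathcal K}_n}{(\sigma_1\cdots\sigma_n)^2},\qquad
\mathrm{PT}_n=\frac1{\sigma_1\sigma_{12}\cdots\sigma_{n-1,n}} .
\]
With maximal supersymmetry and external bosons, the correlators $\mathcal K_n$ and $\tilde{\mathcal K}_n$ are polynomials of degree at most $n-4$ in $\ell$ and $G_{ij}=(\sigma_i+\sigma_j)/(2\sigma_{ij})$~\cite{HSZ}. Counting the denominators $\sigma_{ij}$ in $\cI_{\rm SYM}$ gives
\[
\chi_N\le(n-1)+(n-4)-2(n-1)=-3,\qquad \chi_{N\setminus\{c\}}\le(n-2)+(n-4)-2(n-2)=-2 .
\]
For gravity the two bounds are $-6$ and $-4$. Thus $\Delta=0$ in both theories for every $n$. Formula \eqref{eq:loop} evaluates each term of the correlator as it stands.

For $\mathcal K_n=1$, the only non-negative indices of $\cI_{\rm SYM}$ are $\chi_{01\dots m}=0$. One graph contributes, and
\[
\langle\cI_{\rm SYM}\rangle=\prod_{m=1}^{n-1}\frac1{s_{01\dots m}} .
\]
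At $n=4$ the cyclic sum is the four-term result of~\cite{CCWX}, up to an overall sign.

From six points on, the correlator can contain $G_{12}^2=\frac14+\sigma_1\sigma_2/\sigma_{12}^2$, which produces a double pole. Take $\mathcal K_n=\sigma_1\sigma_2/\sigma_{12}^2$. The non-negative indices are $\chi_{12}=1$, $\chi_{123}=0$, and $\chi_{01\dots m}=0$ for $m\ge2$. Two graphs contribute, one containing $\{0,1,2\}$ and one containing $\{1,2,3\}$. Setting all coordinates except $x=x_{12}$ to zero, we find for them respectively
\[
(-1)^{n-1}\frac{x\,\cI_{\rm SYM}\prod u_J^2}{E_{12}}=\frac{1+x}{s_{12}+(s_{12}+l_2)x}\qquad\text{and}\qquad\frac1{s_{12}-(s_{12}+s_{23})x}.
\]
One derivative gives, for all $n\ge6$,
\begin{equation}
\langle\cI_{\rm SYM}\rangle=\frac1{s_{12}^2}\left(\frac{s_{12}+s_{23}}{s_{123}}-\frac{\ell\cdot k_2}{s_{012}}\right)\prod_{m=3}^{n-1}\frac1{s_{01\dots m}} .
\end{equation}

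\section{Outlook}

Formula \eqref{eq:main} reduces a CHY integral to Taylor coefficients of explicit rational functions. There are $(2n-1)!!$ cubic graphs, of which the pole indices select those that matter. We have not compared its running time with that of existing algorithms.

Two extensions remain open. Beyond one loop there are more exceptional channels, and an analogue of Lemma~\ref{lem:sing} is needed for each type. Also, Lemma~\ref{lem:corner} does not depend on the moduli space, so it should give similar formulas for critical points on other hyperplane arrangements.

\appendix
\section{Proofs of the conjectures of~\cite{CCWX}}\label{app}

Let $L_1,\dots,L_d$ be homogeneous polynomials in $z\in\mathbb C^d$ of degrees $d_i$, whose only common zero is the origin. Put $M=\sum(d_i-1)$. We use multi-indices $r$ and $\alpha$. The symbol $\oint$ denotes $(2\pi i)^{-d}$ times the integral over $\Gamma=\{|L_i|=c_i\varepsilon^{d_i}\}$, with generic $c_i>0$.

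\subsection{Homogeneous ideals}

The first conjecture states that the residue is given by an operator $\sum_{|r|=M}a_r\partial^r$ at the origin. It also states that this operator is fixed by two conditions: it annihilates the ideal $\langle L_1,\dots,L_d\rangle$, and it takes the value $\prod d_i$ on the Jacobian.

Both statements follow from classical facts~\cite[Ch.~5]{GH}. The cycle $\Gamma$ is invariant under $z\to e^{i\phi}z$, so only the degree-$M$ part of a numerator contributes. This gives the operator, with
\begin{equation}\label{eq:ar}
a_r=\frac1{r!}\oint\frac{z^r\,d^dz}{L_1\cdots L_d}.
\end{equation}
If a form of degree $M$ has zero residue, then so do all its multiples, and local duality places it in the ideal. The Jacobian has residue $\prod d_i\neq0$. The ideal thus has codimension one in degree $M$, and the two conditions determine the $a_r$.

\subsection{Inhomogeneous ideals}

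Let $h_i$ be a polynomial with lowest-order term $L_i$. In each higher term, replace factors $z_j$ by parameters $t_j$ until the degree in $z$ is $d_i$. The resulting polynomials $\hat h_i(z,t)$ are homogeneous in $z$ and satisfy
\[
\hat h_i(z,0)=L_i(z),\qquad \hat h_i(z,z)=h_i(z).
\]
For small $t$ their only common zero is still $z=0$, and we let $a_r(t)$ be the coefficients of their operator. The second conjecture of~\cite{CCWX} is the following.

\begin{theorem}\label{thm:conj}
For every $\mathcal R$ holomorphic at the origin, and every choice of the replaced factors,
\[
\Res_0\frac{\mathcal R\,d^dz}{h_1\cdots h_d}=\sum_{|r|=M}\partial^r\big(a_r(z)\mathcal R(z)\big)\Big|_{z=0}.
\]
\end{theorem}

\begin{proof}
In the region $|L_i|\le c_i\varepsilon^{d_i}$ we have $z=O(\varepsilon)$. There $\hat h_i-L_i=O(|t|\varepsilon^{d_i})$ and $h_i-L_i=O(\varepsilon^{d_i+1})$. For small $t$ and $\varepsilon$, the origin is the only zero of either system in this region. By the continuity principle, both residues are integrals over $\Gamma$.

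Expand
\[
\frac1{\prod_i\hat h_i(z,t)}=\sum_\alpha t^\alpha K_\alpha(z).
\]
The series converges uniformly on $\Gamma$ for $t$ in a polydisc, and by homogeneity this polydisc does not depend on $\varepsilon$. As in \eqref{eq:ar}, we get
\[
a_r(t)=\sum_\alpha a_{r,\alpha}t^\alpha,\qquad a_{r,\alpha}=\frac1{r!}\oint z^rK_\alpha\,d^dz .
\]
For small $\varepsilon$ the cycle $\Gamma$ lies inside the polydisc, so we may also put $t=z$ in the series. Each $K_\alpha$ is homogeneous of degree $-\sum d_i$, and so selects the degree-$M$ part of any numerator. Therefore
\[
\Res_0\frac{\mathcal R\,d^dz}{h_1\cdots h_d}
=\sum_\alpha\oint z^\alpha\mathcal R\,K_\alpha\,d^dz
=\sum_{|r|=M}\sum_\alpha a_{r,\alpha}\,\partial^r(z^\alpha\mathcal R)\Big|_{z=0}.
\]
Only $|\alpha|\le M$ contributes, and the sum over $\alpha$ gives the stated formula.
\end{proof}

\end{document}
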